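# Gluing of sheets and uniform approximation by prime Blaschke products

Claude

*Autonomous unpublished manuscript*

**Abstract:** This paper studies factorization of inner functions under composition. It is shown that every nonconstant inner function is a uniform limit of prime Blaschke products, which was previously known for finite products of thin Blaschke products. In fact, in the sense of Baire category, "most" inner functions $f$ are prime, indestructible and maximal Blaschke products. As an application of the methods, it is proved that for "most" $f$, automorphisms aside, the curve $f(z)=f(w)$ has exactly two irreducible components. The proofs combine the gluing of sheets at critical points, used by Guo and Huang for thin Blaschke products, with a uniformly small perturbation that makes an inner function thin on average along one circle.

## 1 Introduction

Throughout, $\mathbb D$ is the unit disk, $\mathbb T$ its boundary, $m$ normalized arc length on $\mathbb T$, and $\|\cdot\|$ the norm of $H^\infty$. A *self-map* is a holomorphic map of $\mathbb D$ into itself, and $\varphi_a(z)=(a-z)/(1-\bar az)$. Write $\mathcal I$ for the set of nonconstant inner functions, with the distance $\|f-g\|$. Each $f\in\mathcal I$ has $\inf|f|=0$, so its distance from the unimodular constants is at least $1$. Hence $\mathcal I$ is a complete metric space.

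A function $f\in\mathcal I$ is called *prime* if, whenever $f=g\circ h$ for self-maps $g$ and $h$, one of the factors is an automorphism of $\mathbb D$. In particular, such an $f$ is not a nontrivial composition of inner functions.

Factorization under composition goes back to Ritt [Ri] for polynomials; for inner functions, see Stephenson [St]. Uniform approximation by primes was taken up by Gorkin, Laroco, Mortini and Rupp [GLMR], who obtained prime approximants for thin Blaschke products. Chalendar, Gorkin and Partington [CGP] treated finite Blaschke products and finite products of thin ones. These classes are far from dense in $\mathcal I$. Their members satisfy $\limsup_{r\to1}|B(r)|=1$, and so stay at distance at least $1$ from $\exp(-\frac{1+z}{1-z})$. To our knowledge, the general problem has remained open:

*Is every nonconstant inner function a uniform limit of prime inner functions?*

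We show that the answer is yes, and that the primes contain a dense $G_\delta$ subset of $\mathcal I$ (Theorem 3.1).

The approximants have two further properties. A function $f\in\mathcal I$ is *indestructible* [Mc] if $\varphi_w\circ f$ is a Blaschke product for every $w\in\mathbb D$. It is *maximal* [He2, Kr, KR] if
$$\frac{|h'|}{1-|h|^2}\le\frac{|f'|}{1-|f|^2}$$
for every self-map $h$ such that $h'/f'$ is holomorphic. Frostman's theorem [Ga, Chapter II] says that Blaschke products are dense in $\mathcal I$. Our result shows that the indestructible ones, and even the maximal ones, are already dense. We have not seen either statement in the literature.

The plan of the proof comes from the work of Guo and Huang [GH] on reducing subspaces; see [GHLZ] for recent work in that direction. They show that all sheets of a thin Blaschke product are glued together at critical points. When these points are simple and have distinct values, they use the gluing to determine the components of the surface $B(z)=B(w)$. They observe that composition forces critical values to repeat. They also build examples by successive changes near $\mathbb T$, each preserving what has been achieved on a compact set.

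Two parts of this scheme must be replaced. First, their gluing rests on an exhaustion by finite Blaschke products, whereas a general inner function may have many sheets and no critical point. We use an averaged form of thinness, together with Ahlfors' method [Ah]. Second, they perturb by inserting a new zero, which is not a small change in the uniform norm. We construct a uniformly small perturbation that acts along a whole circle at once.

Section 2 introduces thinness in the mean and derives its consequences. Section 3 gives a criterion for primeness and deduces the main theorem from two approximation results, which are proved in Section 4. Section 5 carries out the gluing and describes the curve $f(z)=f(w)$.

## 2 Some properties of functions that are thin in the mean

For a self-map $f$, put
$$\lambda_f=\frac{|f'|}{1-|f|^2},\qquad D_f(z)=(1-|z|^2)\lambda_f(z).$$
By the Schwarz–Pick lemma $D_f\le1$, and equality at one point forces $f$ to be an automorphism. For $f\in\mathcal I$ and $0<R,r<1$, set
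$$J_f(R,r)=\int_{\mathbb T}\big(R-|f(r\zeta)|\big)^+\log\frac1{D_f(r\zeta)}\,dm(\zeta).$$

**Definition 2.1.** A function $f\in\mathcal I$ is *thin in the mean* if $\liminf_{r\to1}J_f(R,r)=0$ for every $R<1$.

Applying the definition with a larger $R$, one sees that such a function satisfies
$$\liminf_{r\to1}\int_{\{\zeta:\,|f(r\zeta)|<R\}}\log\frac1{D_f(r\zeta)}\,dm(\zeta)=0,\qquad 0<R<1.\tag{2.1}$$

**Remark 2.2.** Let $B$ be a thin Blaschke product with zeros $z_n$, so that $D_B(z_n)\to1$. The set $\{|B|<R\}$ lies in pseudohyperbolic disks of a fixed radius about the $z_n$; see the proof of [GH, Proposition 2.1]. By normal families, $D_B\to1$ uniformly on these disks. Thus $B$ is thin in the mean.

The next result localizes a criterion of Kraus [Kr], in which $\log D_f$ is integrated over the whole circle.

**Proposition 2.3.** *If $f$ is thin in the mean, then $f$ is maximal.*

*Proof.* Let $h$ be a self-map with $q=h'/f'$ holomorphic, and fix $R<1$. On $\Omega=\{|f|<R\}$ put
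$$\mu=\frac{R|f'|}{R^2-|f|^2},\qquad v=\log\frac{|q|\,(R^2-|f|^2)}{R\,(1-|h|^2)}.$$
Then $\lambda_h=e^v\mu$. Where $v$ is finite, it is smooth and
$$\Delta v=4\lambda_h^2-4\mu^2=4\mu^2(e^{2v}-1).$$
Moreover $v\to-\infty$ at every point of $\partial\Omega\cap\mathbb D$. Therefore $v^+$, extended by $0$ outside $\Omega$, is continuous and subharmonic on $\mathbb D$.

Since $\mu\ge\lambda_f$ and $D_h\le1$, we have $v^+\le\log(1/D_f)$ on $\Omega$. The circular means of $v^+$ increase with the radius, and by (2.1) their lower limit is $0$. Hence $v^+=0$, that is, $\lambda_h\le\mu$ on $\Omega$. Letting $R\to1$ gives $\lambda_h\le\lambda_f$. ∎

**Corollary 2.4.** *Let $f$ be thin in the mean and let $f=g\circ h$ for self-maps $g,h$. If $g'$ has no zeros, then $g$ is an automorphism.*

*Proof.* The function $h'/f'=1/(g'\circ h)$ is holomorphic. So $\lambda_h\le\lambda_f=(D_g\circ h)\lambda_h$, and $D_g=1$ at some point. ∎

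Maximal functions are known to be indestructible [Kr, KR]. In our setting there is a short direct proof.

**Proposition 2.5.** *If $f$ is thin in the mean, then $f$ is indestructible.*

*Proof.* Put $F=\varphi_w\circ f$. Then $D_F=D_f$, and $\{|F|<1/2\}\subseteq\{|f|<R\}$ for some $R<1$. Write $F=BS$, with $B$ a Blaschke product and $S$ a zero-free inner function, and let $P=-\log|S|$. Harnack's inequality gives $(1-|z|^2)|S'/S|\le2P$. Hence
$$(1-|z|^2)|F'|\le e^{-P}(1+2P)\le2e^{-P/2}.$$
On $\{|F|<1/2\}$ this yields $D_f\le\frac83e^{-P/2}$, and so $P\le2\log(1/D_f)+2$. Elsewhere $P\le\log2$. Thus, throughout $\mathbb D$,
$$P\le2\chi_{\{|f|<R\}}\log\frac1{D_f}+\min(P,2).$$
Take means over $|z|=r$. The mean of the last term tends to $0$, because $P$ has radial limit $0$ almost everywhere. By (2.1), $P(0)=0$, so $S$ is constant. ∎

The following covering property is of a type studied by Heins [He1]. It will be needed in Section 5.

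**Lemma 2.6.** *Let $f$ be indestructible, and let $\Delta=\{|w-v|<\rho\}$, where $\rho<1-|v|$. Then $f$ takes the value $v$ in each component $U$ of $f^{-1}(\Delta)$.*

*Proof.* Suppose not. The function equal to $\log(\rho/|f-v|)$ on $U$ and to $0$ elsewhere is then subharmonic, nonnegative and not identically zero. It is at most $-\log|\varphi_v\circ f|$, because $|1-\bar vf|\ge\rho$. But $\varphi_v\circ f$ is a Blaschke product, so the circular means of this majorant tend to $0$ [Ga, Chapter II]. This is a contradiction. ∎

## 3 Many inner functions are prime

We can now state the main result.

**Theorem 3.1.** *There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal I$ such that every $f\in\mathcal G$ is a prime, indestructible and maximal Blaschke product. In particular, every nonconstant inner function is a uniform limit of prime Blaschke products.*

The set $\mathcal G$ consists of the functions that are thin in the mean and satisfy the two conditions of [GH, Theorem 4.1], with no exceptional points:

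(i) every zero of $f'$ is simple;

(ii) $f$ takes different values at different zeros of $f'$.

**Proposition 3.2.** *If $f$ is thin in the mean and satisfies* (i) *and* (ii)*, then $f$ is prime.*

*Proof.* Let $f=g\circ h$, where $g$ is not an automorphism. By Corollary 2.4, $g'(p)=0$ for some $p\in\mathbb D$. Put $v=g(p)$. By Schwarz's lemma, $\varphi_v\circ g=\varphi_p\cdot k$ with $\|k\|\le1$. Hence
$$\varphi_v\circ f=(\varphi_p\circ h)\,(k\circ h).$$
The left side is a Blaschke product by Proposition 2.5, and both factors on the right are bounded by $1$. So $\varphi_p\circ h$ is a nonconstant Blaschke product.

Each zero of $\varphi_p\circ h$ is a critical point of $f$ with value $v$. By (ii), there is only one such zero. It is simple, since otherwise $f-v$ would vanish there to order at least $4$, contrary to (i). Thus $\varphi_p\circ h$ has degree one, and $h$ is an automorphism. ∎

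**Example 3.3.** Neither kind of hypothesis can be omitted. The function $z^4$ is thin in the mean and composite. On the other hand, $S(z)=\exp(-\frac{1+z}{1-z})$ has no critical points, so (i) and (ii) hold, and yet $S=(S^{1/2})^2$.

The proofs of the next two propositions are postponed to Section 4.

**Proposition 3.4.** *Let $f\in\mathcal I$, $0<R<1$ and $\varepsilon>0$. For every $r$ sufficiently close to $1$, there is $\tilde f\in\mathcal I$ with $\|\tilde f-f\|<\varepsilon$ and $J_{\tilde f}(R,r)<\varepsilon$.*

**Proposition 3.5.** *For $0<s<1$, let $\mathcal M_s$ be the set of $f\in\mathcal I$ whose critical points in $\{|z|\le s\}$ are simple and have distinct values. Then $\mathcal M_s$ is open and dense in $\mathcal I$.*

**Proof of Theorem 3.1.** For fixed $R$ and $r$, the map $f\mapsto J_f(R,r)$ is continuous on $\mathcal I$. Indeed, let $f_j\to f$, and factor out the zeros of $f_j'$ and $f'$ in a slightly larger disk. Hurwitz's theorem then shows that $\log|f_j'|\to\log|f'|$ in $L^1$ of the circle $|z|=r$. The other expressions in $J_{f_j}$ converge uniformly on that circle.

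For $n\ge2$, put
$$\mathcal O_n=\{f\in\mathcal I:\ J_f(1-\tfrac1n,r)<\tfrac1n\ \text{ for some } r\in(1-\tfrac1n,1)\}.$$
This set is open, and it is dense by Proposition 3.4. Since $J_f(R,r)$ increases with $R$, the intersection of the $\mathcal O_n$ is the set of functions that are thin in the mean. By Proposition 3.5 and Baire's theorem,
$$\mathcal G=\bigcap_{n\ge2}\big(\mathcal O_n\cap\mathcal M_{1-1/n}\big)$$
is a dense $G_\delta$ set. Propositions 2.3, 2.5 and 3.2 apply to each of its members. ∎

## 4 The construction of the approximating functions

This section proves Propositions 3.4 and 3.5. For $f\in\mathcal I$, let $\mathcal K_f$ be the space of all $W\in H^\infty$ such that $f\overline W$ agrees almost everywhere on $\mathbb T$ with a function $W^*\in H^\infty$. The map $W\mapsto W^*$ is the usual conjugation of a model space. It is conjugate linear and isometric.

**Lemma 4.1.** *If $W\in\mathcal K_f$ and $\|W\|<1/4$, then*
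$$f_W=\frac{f+W}{1+W^*}$$
*belongs to $\mathcal I$, and*
$$\|f_W-f\|\le4\|W\|,\qquad\|f_W-f-(W-fW^*)\|\le4\|W\|^2.$$

*Proof.* On $\mathbb T$ we have $f+W=f\,(1+\overline{W^*})$, so $f_W$ is inner. Both estimates follow from $f_W-f=(W-fW^*)/(1+W^*)$. The first shows that $f_W$ is not constant. ∎

We shall add up perturbations centered at many points of a circle. The reproducing kernels of the model space decay too slowly for this, so we use a second step of the Schur algorithm to obtain quadratic decay. Put
$$k_a(z)=\frac{1-|a|^2}{1-\bar az}.$$

**Lemma 4.2.** *Let $f\in\mathcal I$, $1/2\le|a|<1$ and $1-|f(a)|^2\ge\kappa>0$. There is $W_a\in\mathcal K_f$ such that*
$$|W_a|\le4|k_a|^2,\qquad|W_a^*|\le4|k_a|^2\qquad\text{on }\mathbb D,$$
*and at least one of the following holds:*
$$(1-|a|^2)|f'(a)|\ge\kappa^2/8,\qquad(1-|a|^2)|W_a'(a)|\ge\kappa/2.$$

*Proof.* Write $b=f(a)$ and $\phi=-\varphi_a$, and set
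$$f_1=\frac{f-b}{\phi},\qquad\gamma=\frac{f_1(a)}{1-|b|^2}=\frac{(1-|a|^2)f'(a)}{1-|b|^2}.$$
Then $\|f_1\|\le2$ and $|\gamma|\le1$. Define
$$Q=1-\bar bf-\bar\gamma f_1,\qquad H=\frac{f_1-\gamma(1-\bar bf)}{\phi},\qquad W_a=Qk_a^2.$$
The numerator of $H$ vanishes at $a$. Hence $Q,H\in H^\infty$, both with norm at most $4$.

On $\mathbb T$ we have $f\overline{f_1}=\phi(1-\bar bf)$, and therefore $f\overline Q=\phi^2H$. Also $\phi\overline{k_a}=zk_a$ on $\mathbb T$. It follows that $W_a\in\mathcal K_f$ and $W_a^*=z^2Hk_a^2$, which proves the two upper bounds.

If $|\gamma|\ge\kappa/8$, the first alternative holds. Suppose $|\gamma|<\kappa/8$. We have
$$(1-|a|^2)W_a'(a)=2\bar aQ(a)+(1-|a|^2)Q'(a),\qquad Q(a)=(1-|b|^2)(1-|\gamma|^2).$$
The Schwarz–Pick lemma gives $(1-|a|^2)|f_1'(a)|\le2$, so $(1-|a|^2)|Q'(a)|\le3|\gamma|$. Thus
$$(1-|a|^2)|W_a'(a)|\ge\kappa(1-|\gamma|^2)-3|\gamma|\ge\kappa/2.\qquad∎$$

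The next lemma turns a lower bound at one point into an integral bound on an arc.

**Lemma 4.3.** *Given $K\ge1$ and $c>0$, there is a constant $M=M(K,c)$ with the following property. Let $F$ be a self-map, let $|a|=r\ge1/2$, and suppose $(1-r^2)|F'(a)|\ge c$. Then*
$$\int_{I_a}\log\frac1{D_F(z)}\,|dz|\le M(1-r),\qquad I_a=\{z:\ |z|=r,\ |z-a|\le K(1-r)\}.$$

*Proof.* All constants in this proof depend only on $K$ and $c$. Put $\delta=1-r$ and $\Phi=F\circ\varphi_a$, so that $|\Phi'(0)|\ge c$. For $z\in I_a$ and $u=\varphi_a(z)$,
$$1-|u|^2=\frac{(1-r^2)^2}{|1-\bar az|^2}\ge\frac1{(1+K)^2}.$$
Hence $|u|\le s$ for some $s=s(K)<1$. Fix $s<s_1<s_2<1$.

On $|u|\le s_2$ we have $|\Phi'|\le(1-s_2^2)^{-1}$. By Jensen's formula, the number $N$ of zeros $u_1,\dots,u_N$ of $\Phi'$ in $|u|<s_1$ is bounded by a constant. Divide $\Phi'$ by the finite Blaschke product of that disk with these zeros. The quotient is zero-free, has the same upper bound, and has modulus at least $c$ at $0$. Harnack's inequality gives
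$$|\Phi'(u)|\ge c_1\prod_{j=1}^N|u-u_j|,\qquad|u|\le s.$$
With $z_j=\varphi_a(u_j)$, we have $|z-z_j|\le2\delta(1-s_1)^{-2}|u-u_j|$. So, for $z\in I_a$,
$$D_F(z)=D_\Phi(u)\ge(1-s^2)|\Phi'(u)|\ge c_2\prod_{j=1}^N\frac{|z-z_j|}{\delta}.$$

A disk of radius $\rho$ meets the circle $|z|=r$ in a set of length at most $2\pi\rho$. Hence $I_a$ has length at most $2\pi K\delta$, and
$$\int_{|z|=r}\log^+\frac{\delta}{|z-z_j|}\,|dz|\le2\pi\delta.$$
The estimate follows. ∎

**Proof of Proposition 3.4.** Put $R_1=(1+R)/2$ and $\kappa=1-R_1^2$. We use a large number $K\ge1$ and a small number $t\in(0,\kappa/4]$. They will depend only on $R$ and $\varepsilon$, and not on $r$. The letter $C$ denotes absolute constants.

*Step 1. The perturbation.* For $1/2\le r<1$, put $\delta=1-r$ and
$$E=\{z:\ |z|=r,\ |f(z)|\le R_1\}.$$
Let $A$ be a maximal subset of $E$ whose points have mutual distances at least $K\delta$. It is finite, and the arcs $I_a$, $a\in A$, cover $E$.

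For $j\ge1$, a disk of radius $jK\delta$ contains at most $Cj$ points of $A$, and a disk of radius $j\delta$ does too. Also $|k_a(z)|\le2\delta/\max(\delta,|z-a|)$. Summing over dyadic annuli gives
$$\sum_{a\in A}|k_a(z)|^2\le C\qquad(z\in\mathbb D),\tag{4.1}$$
$$\sum_{a'\in A\setminus\{a\}}|k_{a'}(z)|^2\le\frac C{K^2}\qquad(a\in A,\ |z-a|\le\delta/2).\tag{4.2}$$

Take $W_a$ from Lemma 4.2. For numbers $\omega_a\in\mathbb T$, to be chosen in Step 2, set
$$W=t\sum_{a\in A}\omega_aW_a,\qquad V_a=\omega_aW_a-\overline{\omega_a}\,fW_a^*,\qquad\tilde f=f_W.$$
By (4.1), $\|W\|\le Ct$. For small $t$, Lemma 4.1 shows that $\tilde f\in\mathcal I$ and
$$\|\tilde f-f\|\le Ct,\qquad\Big\|\tilde f-f-t\sum_{a\in A}V_a\Big\|\le Ct^2.\tag{4.3}$$

*Step 2. The derivative on $A$.* For $a\in A$, the mean of
$$\big|f'(a)+t\omega W_a'(a)-t\bar\omega\,(fW_a^*)'(a)\big|^2$$
over $\omega\in\mathbb T$ is at least $|f'(a)|^2+t^2|W_a'(a)|^2$. By Lemma 4.2 and the bound $t\le\kappa/4$, we can therefore choose $\omega_a$ so that
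$$(1-r^2)\,|f'(a)+tV_a'(a)|\ge\kappa t/2.$$

Now $|V_{a'}|\le8|k_{a'}|^2$. By (4.2), (4.3) and Cauchy's estimate on the disk $|z-a|\le\delta/2$,
$$(1-r^2)\,|\tilde f'(a)|\ge\frac{\kappa t}2-\frac{Ct}{K^2}-Ct^2.$$
Fix $K$ large and then $t$ small, so that
$$\|\tilde f-f\|<\min(\varepsilon,R_1-R),\qquad(1-r^2)|\tilde f'(a)|\ge\kappa t/4\quad(a\in A).\tag{4.4}$$

*Step 3. The integral.* By (4.4), every point of the circle $|z|=r$ at which $|\tilde f|<R$ lies in $E$, and hence in some $I_a$. Lemma 4.3 gives
$$J_{\tilde f}(R,r)\le M\,\delta\,\#A,\qquad M=M(K,\kappa t/4),$$
where $M$ does not depend on $r$.

The arcs $\{|z|=r,\ |z-a|<\delta/2\}$, $a\in A$, are disjoint, and each has length at least $\delta$. On such an arc $|\varphi_a|\le1/2$, so the Schwarz–Pick lemma gives
$$|f|\le R_2=\frac{R_1+1/2}{1+R_1/2}<1.$$
Consequently
$$\delta\,\#A\le2\pi\,m\{\zeta:\ |f(r\zeta)|\le R_2\}.$$
Since $f$ is inner, the right side tends to $0$ as $r\to1$. Thus $J_{\tilde f}(R,r)<\varepsilon$ for all $r$ close to $1$. ∎

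**Proof of Proposition 3.5.** The complement of $\mathcal M_s$ is closed. Indeed, multiple critical points converge to multiple critical points. Two distinct critical points with the same value converge, along a subsequence, either to another such pair or to a multiple critical point.

For density, fix $f\in\mathcal I$. Choose $s'\in(s,1)$ such that $f'\ne0$ on $|z|=s'$, and let $c_1,\dots,c_N$ be the distinct critical points in $|z|<s'$. With $a=1/2$, put
$$W_0=\frac{1-\overline{f(a)}f}{1-\bar az}.$$
Then $W_0\in\mathcal K_f$, with $W_0^*=z(f-f(a))/(z-a)$. Since $f'(c_i)=0$, we have $W_0'(c_i)\ne0$. Also $W_0(c_i)\ne W_0(c_j)$ whenever $i\ne j$ and $f(c_i)=f(c_j)$.

If $\alpha\ne0$, the equation $\omega\alpha=\bar\omega\beta$ has at most two solutions $\omega\in\mathbb T$. So we can choose $\omega\in\mathbb T$ such that $V=\omega W_0-\bar\omega fW_0^*$ satisfies
$$V'(c_i)\ne0\ \text{ for all } i,\qquad V(c_i)\ne V(c_j)\ \text{ if } i\ne j\text{ and } f(c_i)=f(c_j).\tag{4.5}$$
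For small $t>0$, Lemma 4.1 provides $F_t\in\mathcal I$ with $F_t=f+tV+O(t^2)$ in $H^\infty$.

Fix $c=c_i$ and write $f(z)=f(c)+\alpha(z-c)^{n+1}+\cdots$, where $\alpha\ne0$. As $t\to0$,
$$\frac{F_t(c+t^{1/n}u)-F_t(c)}{t^{1+1/n}}\longrightarrow\alpha u^{n+1}+V'(c)u$$
locally uniformly in $u$. The limit has $n$ simple critical points $u$, and their values $\frac n{n+1}V'(c)u$ are distinct. Hence, for small $t$, the function $F_t$ has $n$ simple critical points near $c$ with distinct values. All these values are $f(c)+tV(c)+o(t)$.

By Rouché's theorem, this accounts for all critical points of $F_t$ in $|z|<s'$. By (4.5), the values arising from different $c_i$ are different for small $t$. Thus $F_t\in\mathcal M_s$, and $F_t\to f$. ∎

Theorem 3.1 is now fully proved.

## 5 Geometry of the curve $f(z)=f(w)$

Primeness reflects a stronger property of the analytic curve
$$S_f=\{(z,w)\in\mathbb D^2:\ f(z)=f(w)\}.$$
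In this section $f$ is thin in the mean and satisfies (i) and (ii), so the results apply to every member of $\mathcal G$. The proof of the following theorem is given after some preparation.

**Theorem 5.1.** *If $f$ is not an automorphism, then $S_f$ has exactly two irreducible components, one of which is the diagonal.*

Let $X_n$ be the closure in $\mathbb D^n$ of the set of $n$-tuples of distinct points at which $f$ takes a common value. We first describe $X_n$ near a point $x$, with common value $v$.

A noncritical point occurs at most once among the coordinates of $x$. By (ii), at most one critical point $c$ lies over $v$. By (i), there is a local parameter $u\mapsto c(u)$ at $c$ with $f(c(u))=v+u^2$, so $c$ occurs at most twice. If $c$ does not occur, then $X_n$ is parametrized near $x$ by the common value. Otherwise it is parametrized by $u$: one coordinate is $c(u)$, possibly another is $c(-u)$, and the rest are holomorphic functions of $u^2$.

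Thus $X_n$ is a closed one-dimensional complex submanifold of $\mathbb D^n$, perhaps disconnected or empty. The irreducible components of $S_f$ are the diagonal and the connected components of $X_2$.

The next lemma takes the place of the branched covering property of thin products.

**Lemma 5.2.** *Deleting a coordinate maps each component $T$ of $X_{n+1}$ onto a component of $X_n$.*

*Proof.* By symmetry we may delete the last coordinate; call this map $\pi$. It is holomorphic and nonconstant on $T$, so $\pi(T)$ is open and connected. We show that it is closed.

Let $x\in\overline{\pi(T)}$ have common value $v$. Choose a neighborhood $N$ of $x$ in $X_n$ which the common value maps onto a small disk $\Delta$ centered at $v$, either bijectively or as $u\mapsto v+u^2$. The points of $N\setminus\{x\}$ have distinct coordinates. Pick $(x_0,z_0)\in T$ with distinct coordinates, such that $x_0\in N$, $f(z_0)\ne v$ and $f'(z_0)\ne0$.

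By Proposition 2.5 and Lemma 2.6, the component of $f^{-1}(\Delta)$ containing $z_0$ contains a point $z_1$ with $f(z_1)=v$. Join $z_0$ to $z_1$ in that component by a path $z(s)$, $0\le s\le1$, which for $s<1$ avoids the discrete sets $f^{-1}(v)$ and $\{f'=0\}$. Lift $f(z(s))$ to a path $x(s)$ in $N$ starting at $x_0$. Then $x(1)=x$.

For $s<1$, the function $f$ is injective near $z(s)$. Hence the set of $s$ for which $z(s)$ equals a given coordinate of $x(s)$ is open and closed in $[0,1)$, and so is empty. The path $(x(s),z(s))$ therefore lies in $X_{n+1}$, and hence in $T$. Thus $x\in\pi(T)$. ∎

We now adapt the notion of gluing from [GH, Section 4].

**Definition 5.3.** Two points $z,w$ are *directly glued* if $(z,w)$ lies in a component of $X_2$ that meets the diagonal. They are *glued* if they are equal or are joined by a finite chain of directly glued points.

A component that meets the diagonal is invariant under $(z,w)\mapsto(w,z)$. So being glued is an equivalence relation.

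**Proposition 5.4.** *Any two points with the same image under $f$ are glued.*

*Proof.* Let $\Gamma\subseteq S_f$ be the set of glued pairs. Suppose $(z,w)\in\Gamma$ with $z\ne w$. A shortest chain from $z$ to $w$ consists of distinct points, so it belongs to a component $T$ of some $X_n$. At every point of $T$, consecutive coordinates are directly glued, because $T$ is connected. By repeated use of Lemma 5.2, the first and last coordinates map $T$ onto the component of $X_2$ containing $(z,w)$. That component therefore lies in $\Gamma$.

Thus $\Gamma$ is the union of the diagonal and some components of $X_2$, including all those that meet the diagonal. It follows that $\Gamma$ is open and closed in $S_f$.

Let $p:\mathbb D\to Y$ be the quotient by this relation, and write $f=g\circ p$. Since $f$ is an open map and $\Gamma$ is open in $S_f$, the map $p$ is open. Since $\Gamma$ is closed, $Y$ is Hausdorff. Each point of $\mathbb D$ has a neighborhood $O$ with $(O\times O)\cap S_f\subseteq\Gamma$, and $g$ is injective on $p(O)$. Hence $g$ is a local homeomorphism. This makes $Y$ a connected Riemann surface on which $g$ is locally biholomorphic, and $p$ is holomorphic.

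As $g$ is bounded and nonconstant, there is a universal covering $\sigma:\mathbb D\to Y$. Lift $p$ to a self-map $h$ with $p=\sigma\circ h$. Then $f=(g\circ\sigma)\circ h$, and $g\circ\sigma$ has no critical points. By Corollary 2.4, it is an automorphism. Hence $g$ is injective, which is the assertion. ∎

The following is the counterpart of the three-path lemma in [GH, Section 4].

**Lemma 5.5.** *Let $z_0,z_1,z_2$ be distinct points with the same image. If $z_1$ and $z_2$ are directly glued, then $(z_0,z_1)$ and $(z_0,z_2)$ lie in the same component of $X_2$.*

*Proof.* Let $T$ be the component of $X_3$ containing $(z_0,z_1,z_2)$. By Lemma 5.2, $T$ contains a point of the form $(b,c,c)$. Deleting the third coordinate, or the second, gives two connected subsets of $X_2$. They contain $(z_0,z_1)$ and $(z_0,z_2)$ respectively, and both contain $(b,c)$. ∎

**Proof of Theorem 5.1.** Since $f$ is a Blaschke product and not an automorphism, it is not injective, so $X_2$ is nonempty. Choose a value $v$ of $f$ that is not a critical value, and put $Z=f^{-1}(v)$. By Lemma 5.2 with $n=1$, each component of $X_2$ contains a pair of distinct points of $Z$.

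Join two points of $Z$ by an edge when they are directly glued. By Proposition 5.4, the resulting graph is connected. The transpositions of its edges therefore generate all permutations of $Z$ with finite support.

Each of these transpositions sends every ordered pair of distinct points of $Z$ to a pair in the same component of $X_2$. This is trivial for a pair disjoint from the edge. For a pair sharing one point with the edge, it follows from Lemma 5.5, after interchanging the coordinates if necessary. For the edge itself, it follows from the symmetry noted after Definition 5.3.

The permutations with finite support act transitively on ordered pairs of distinct points. Hence $X_2$ is connected. ∎

Recall that a *local inverse* of $f$ is a holomorphic map $\rho$ from a subdomain of $\mathbb D$ into $\mathbb D$ with $f\circ\rho=f$.

**Corollary 5.6.** *Let $f\in\mathcal G$, and let $h$ be holomorphic on $\mathbb D$. If $h\circ\rho=h$ for a single local inverse $\rho\ne\mathrm{id}$ of $f$, then $h=k\circ f$ for a holomorphic function $k$ on $\mathbb D$.*

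*Proof.* The function $h(z)-h(w)$ vanishes on a nonempty open subset of $X_2$, and hence on all of $X_2$. So $h$ is constant on the fibers of $f$. Since $f$ is indestructible, it maps onto $\mathbb D$, and we may write $h=k\circ f$. The function $k$ is holomorphic because $f$ is locally a finite branched covering. ∎
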